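\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ds}{2_s^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of existence and convergence of symmetric solutions to fractional critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez-Santamar\'ia and Salda\~na showed that the problem
\[
(-\Delta)^su=|u|^{\ds-2}u,\qquad u\in D^s_0(\Omega),\qquad 0<s<\tfrac N2,
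\]
has least-energy equivariant solutions in $\R^N$ and in smooth bounded symmetric domains without fixed points. They also showed that these solutions converge along subsequences, after a rescaling in the case of $\R^N$, when the order $s$ converges. We give a short proof of these results in their full generality. All of them follow from one compactness theorem for almost minimizers of Sobolev quotients of varying order. The argument needs no Palais--Smale sequences and no localization of the nonlocal energy, and it does not distinguish between integer and noninteger orders.
\end{abstract}

\section{Introduction}

This note concerns the pure critical exponent problem
\begin{equation}\label{P}
(-\Delta)^su=|u|^{\ds-2}u,\qquad u\in D_0^s(\Omega),\qquad \ds:=\frac{2N}{N-2s}.
\end{equation}
Here $N\ge1$, the order $s$ is any number in $(0,\frac N2)$, and $\Omega$ is the whole space or a smooth bounded domain. The homogeneous Sobolev space $D^s_0(\Omega)$, its norm $\|\cdot\|_s$, and the notion of least-energy solution are recalled in Section~\ref{sec:prelim}.

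In $\R^N$, the solutions of lowest energy are the Sobolev extremals, found for every $s$ by Lieb~\cite{Lieb}. Sign-changing solutions were obtained from conformal symmetries in \cite{Ding} for $s=1$, in \cite{BSW} for integer $s$, and in \cite{ABR} for $s\in(0,1)$. Clapp~\cite{Clapp} produced others, for $s=1$, by minimizing among functions that are equivariant under a group of linear isometries. Her method was carried over to the $p$-Laplacian in \cite{CLR}, to $s=2$ in \cite{CS}, and to $s\in(0,1)$ in \cite{TXZZ}. Hern\'andez-Santamar\'ia and Salda\~na~\cite{HS} then covered all orders and described how the solutions behave when the order varies. Our objective is to prove their two main theorems in a simpler way.

To state them, fix a closed subgroup $G$ of $O(N)$ and a continuous homomorphism $\phi:G\to\{-1,1\}$ with the following properties.
\begin{itemize}
\item[$(A_1)$] Every orbit $Gx:=\{gx:g\in G\}$, $x\in\R^N$, is a single point or has positive dimension.
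\item[$(A_2)$] There is $x_0\in\R^N$ such that $\phi(g)=1$ whenever $g\in G$ and $gx_0=x_0$.
\end{itemize}
A function $u$ is \emph{$\phi$-equivariant} if $u\circ g=\phi(g)u$ for all $g\in G$. We write $X^\phi$ for the $\phi$-equivariant elements of a function space $X$, and $\Omega^G$ for the points of $\Omega$ that are fixed by all of $G$. The first result is \cite[Theorem 1.1]{HS}.

\begin{theo}\label{thm:bdd}
Assume $(A_1)$ and $(A_2)$. Let $s\in(0,\frac N2)$, and let $\Omega$ be a smooth bounded $G$-invariant domain with $\Omega^G=\emptyset$.
\begin{enumerate}
\item (Existence) Problem \eqref{P} has a $\phi$-equivariant least-energy solution. It changes sign if $\phi$ is onto.
\item (Convergence) Let $s_k\in(0,\frac N2)$ tend to $s$, and let $w_k$ be a $\phi$-equivariant least-energy solution of the problem of order $s_k$. Then there is a $\phi$-equivariant least-energy solution $w$ of \eqref{P} such that, along a subsequence,
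\[
w_k\to w\quad\text{in }D_0^t(\Omega)\quad\text{for every }t\in[0,s).
\]
\end{enumerate}
\end{theo}

In the whole space one has to allow for the \emph{rescalings}
\begin{equation}\label{resc}
u\mapsto\lambda^{\frac N2-s}u(\lambda\,\cdot+z),\qquad \lambda>0,\quad z\in F:=(\R^N)^G,
\end{equation}
which preserve $\|\cdot\|_s$, the $L^{\ds}$-norm, and $\phi$-equivariance. The second result is \cite[Theorem 1.3]{HS}.

\begin{theo}\label{thm:entire}
Assume $(A_1)$ and $(A_2)$. Let $s\in(0,\frac N2)$ and $\Omega=\R^N$.
\begin{enumerate}
\item (Existence) Problem \eqref{P} has a $\phi$-equivariant least-energy solution. It changes sign if $\phi$ is onto.
\item (Convergence) Let $s_k\in(0,\frac N2)$ tend to $s$, and let $w_k$ be a $\phi$-equivariant least-energy solution of the problem of order $s_k$. Then there are rescalings $\widetilde w_k=\lambda_k^{N/2-s_k}w_k(\lambda_k\,\cdot+z_k)$ and a $\phi$-equivariant least-energy solution $w$ of \eqref{P} such that, along a subsequence,
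\[
\eta\widetilde w_k\to\eta w\quad\text{in }D^t(\R^N)\quad\text{for every }\eta\in C_c^\infty(\R^N)\text{ and }t\in[0,s).
\]
In particular, $\widetilde w_k\to w$ in $L^q_{loc}(\R^N)$ for $1\le q<\ds$.
\end{enumerate}
\end{theo}

The only earlier proof of these theorems that we know is the one in \cite{HS}. It follows the concentration of Palais--Smale sequences, including a possible limit problem in a half-space. Its main technical step compares the energy of $\eta u$ with the equation tested against $\eta^2u$, uniformly in the order. This is done by splitting $s$ into integer and fractional parts, and it uses singular integrals, interpolation, and the sharp Hardy--Littlewood--Sobolev inequality. Further arguments then give convergence in each of the two settings.

We deduce all four assertions from a single statement, Theorem~\ref{thm:comp}, about almost minimizers $u_k$ of the equivariant Sobolev quotients of orders $s_k\to s$. Existence is the case $s_k\equiv s$. The proof has two parts.

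First we find a nonzero limit $u$. The refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO} provides a scale and a point at which a mollification of $u_k$ is large. We prove this inequality in a few lines, with a constant that is visibly continuous in $s$. Counting disjoint balls along an orbit then shows that the point stays near $F$. Without symmetries and for a fixed order, this use of refined inequalities is well known; see G\'erard~\cite{Gerard}, Palatucci and Pisante~\cite{PP}, and especially Frank~\cite[Lecture 1]{Frank}. An alternative based on localization is due to Dietze and Nam~\cite{DN}. The counting of balls is also classical; see \cite[Theorem 1.24]{Willem} and \cite{Clapp,CLR,HS}.

Next we show that a nonzero limit is automatically a minimizer. The usual decomposition $u_k=u+(u_k-u)$, employed in \cite{PP,Frank,DN}, is not available, because $u$ need not have finite energy of order $s_k$. Instead we apply the Sobolev inequality of order $s_k$ to $u_k+\eps\varphi$, where $\varphi$ is a test function and hence is admissible for every order. Perturbing a minimizing sequence in this way is an idea of Brezis and Lieb~\cite{BL}. Here, combined with convexity, it gives at once the limit equation, the minimality of $u$, and the convergence of the energy levels.

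The individual tools are therefore known. Our contribution is to combine them so that they work with a varying order and replace the concentration analysis altogether. Beyond elementary analysis, we quote only the three textbook facts in Theorem~\ref{thm:facts}.

\medskip

Section~\ref{sec:prelim} fixes the functional and symmetric setting. Section~\ref{sec:est} contains two lemmas in which symmetry plays no role. The nonzero limit is found in Section~\ref{sec:nonv}, and Theorems~\ref{thm:bdd} and~\ref{thm:entire} are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional framework}

Functions on $\Omega$ are real valued and are extended by zero to $\R^N$. Integrals are over $\R^N$ unless otherwise indicated, $|\cdot|_q$ is the norm of $L^q(\R^N)$, and $\widehat u$ is the unitary Fourier transform of $u$. For $0\le s<\frac N2$, let
\[
\cE_s(u,v):=\int|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\dd\xi,\qquad \|u\|_s^2:=\cE_s(u,u),\qquad \|u\|_{H^s}^2:=\int(1+|\xi|^2)^s|\widehat u|^2\dd\xi .
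\]
The space $D_0^s(\Omega)$ is the completion of $C_c^\infty(\Omega)$ under $\|\cdot\|_s$, and $D^s(\R^N):=D_0^s(\R^N)$. For the following facts, see \cite[Section 1.3]{BCD}, \cite[Theorem 1.68]{BCD}, and \cite[Theorem 3.29]{McLean}, respectively.

\begin{theo}\label{thm:facts}
\begin{enumerate}
\item[a)] (Sobolev) For $0<s<\frac N2$, the space $D^s(\R^N)$ consists of the real tempered distributions $u$ with $\widehat u\in L^1_{loc}(\R^N)$ and $\|u\|_s<\infty$. It embeds continuously in $L^{\ds}(\R^N)$.
\item[b)] (Rellich) For $0\le t<r$, multiplication by $\eta\in C_c^\infty(\R^N)$ is compact from $H^r(\R^N)$ to $H^t(\R^N)$.
\item[c)] (Density) If $\Omega$ is a smooth bounded domain and $t\ge0$, then every $u\in H^t(\R^N)$ supported in $\overline\Omega$ is an $H^t$-limit of functions in $C_c^\infty(\Omega)$.
\end{enumerate}
\end{theo}

\subsection{Symmetric setting}

From now on $(A_1)$ and $(A_2)$ hold, $\Omega$ is either $\R^N$ or a domain as in Theorem~\ref{thm:bdd}, $s\in(0,\frac N2)$, and $p:=\ds$. A \emph{solution} of \eqref{P} is a critical point in $D^s_0(\Omega)$ of $J_s(u):=\frac12\|u\|_s^2-\frac1p|u|_p^p$. Every nontrivial $\phi$-equivariant solution lies in
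\[
\cN_s:=\{u\in D_0^s(\Omega)^\phi\setminus\{0\}:\|u\|_s^2=|u|_p^p\},
\]
and it is called a \emph{least-energy solution} if it minimizes $J_s$ on $\cN_s$. We work with the quotient
\[
Q_s(u):=\frac{\|u\|_s^2}{|u|_{\ds}^2},\qquad S(s):=\inf\big\{Q_s(u):u\in D_0^s(\Omega)^\phi\setminus\{0\}\big\}.
\]
Each nonzero element of $D_0^s(\Omega)^\phi$ has a positive multiple in $\cN_s$, and
\begin{equation}\label{nehari}
Q_s(u)=|u|_p^{p-2},\qquad J_s(u)=\tfrac sN\,Q_s(u)^{\frac N{2s}}\qquad\text{for }u\in\cN_s.
\end{equation}
Hence a nontrivial $\phi$-equivariant solution $u$ has least energy if and only if $Q_s(u)=S(s)$.

The next lemma is standard (compare \cite{BCM,CS,HS}). We include its proof for completeness.

\begin{lem}\label{lem:sym}
\begin{enumerate}
\item[a)] The space $C_c^\infty(\Omega)^\phi$ is nontrivial and dense in $D_0^s(\Omega)^\phi$.
\item[b)] Let $u\in D_0^s(\Omega)^\phi$ and $L\in\R$. If
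\begin{equation}\label{EL}
\cE_s(u,\varphi)=L\int|u|^{p-2}u\varphi
\end{equation}
holds for all $\varphi\in C_c^\infty(\Omega)^\phi$, then it holds for all $\varphi\in D_0^s(\Omega)$.
\item[c)] We have $0<S(s)<\infty$, and $\limsup_{k\to\infty}S(s_k)\le S(s)$ whenever $s_k\to s$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The maps $T_gv:=\phi(g)\,v\circ g$ preserve $\cE_s$. Their average $\Pi v:=\int_GT_gv\dd g$ with respect to the Haar probability measure is therefore a contraction of $D_0^s(\Omega)$. It is the identity on $D_0^s(\Omega)^\phi$ and maps $C_c^\infty(\Omega)$ into $C_c^\infty(\Omega)^\phi$. This proves the density.

By $(A_2)$, $gx_0\mapsto\phi(g)$ is a well-defined continuous function on the compact set $Gx_0$. The Weierstrass theorem gives a polynomial $P$ with $\phi(g)P(gx_0)>0$ for all $g\in G$. The polynomial $\Pi P$ is positive at $x_0$, so it is nonzero at some point $y$ of the open set $\Omega$. If $\eta\in C_c^\infty(\Omega)$ equals $1$ on $Gy$, then $\Pi(\eta P)\in C_c^\infty(\Omega)^\phi$ is nonzero at $y$.

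b) Since $T_gu=u$, neither side of \eqref{EL} changes when $\varphi\in C_c^\infty(\Omega)$ is replaced by $T_g\varphi$, and hence by $\Pi\varphi$. So \eqref{EL} holds on $C_c^\infty(\Omega)$, and by continuity on $D_0^s(\Omega)$.

c) The bounds follow from the Sobolev inequality and a). By a), $S$ is the infimum of the functions $s\mapsto Q_s(\varphi)$ with $\varphi\in C_c^\infty(\Omega)^\phi\setminus\{0\}$. These are continuous by dominated convergence, so $S$ is upper semicontinuous.
\end{proof}

\section{Uniform estimates and passage to the limit}\label{sec:est}

In the rest of the paper, $s_k\in(0,\frac N2)$ tends to $s$ and $p_k:=2^\star_{s_k}$. Thus $\sup_ks_k<\frac N2$, and the $p_k$ lie in a compact subset of $(2,\infty)$. We call a sequence $(u_k)$ \emph{normalized} if
\[
u_k\in D^{s_k}(\R^N),\qquad |u_k|_{p_k}=1,\qquad \sup_k\|u_k\|_{s_k}<\infty .
\]

Fix a radial $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Let $\psi$ be the radial Schwartz function such that $\widehat{\psi*u}=\chi\widehat u$, and set $\psi_\lambda:=\lambda^{-N}\psi(\cdot/\lambda)$. Then
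\begin{equation}\label{high}
\big|(u-\psi_\lambda*u)^{\wedge}\big|\le\mathbf 1_{\{\lambda|\xi|>1\}}\,|\widehat u|.
\end{equation}
For a normalized sequence and any multi-index $\alpha$, Young's inequality gives
\begin{equation}\label{low}
|\psi*u_k|_{p_k}\le|\psi|_1,\qquad |\partial^\alpha(\psi*u_k)|_\infty\le|\partial^\alpha\psi|_{p_k/(p_k-1)}\le|\partial^\alpha\psi|_1+|\partial^\alpha\psi|_\infty .
\end{equation}

\begin{lem}\label{lem:limit}
Let $(u_k)$ be normalized. There is $u\in D^s(\R^N)$ such that, along a subsequence, $u_k\to u$ a.e.\ and as tempered distributions, and
\begin{gather}
|\xi|^{s_k}\widehat u_k\rightharpoonup|\xi|^s\widehat u\quad\text{weakly in }L^2(\R^N),\label{weak}\\
\eta u_k\to\eta u\quad\text{in }H^t(\R^N)\quad\text{for all }\eta\in C_c^\infty(\R^N),\ t\in[0,s),\label{local}\\
\cE_{s_k}(u_k,\varphi)\to\cE_s(u,\varphi),\qquad\int|u_k|^{p_k-2}u_k\varphi\to\int|u|^{p-2}u\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^N).\label{test}
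\end{gather}
\end{lem}

\begin{proof}
Along a subsequence, $f_k:=|\xi|^{s_k}\widehat u_k$ has a weak limit $f$ in $L^2$. Since $2s<N$, the function $|\xi|^{-s}f$ is locally integrable and tempered, and we define $u$ by $\widehat u=|\xi|^{-s}f$. For a Schwartz function $\varphi$, dominated convergence and $\sup_ks_k<\frac N2$ give
\[
|\xi|^{\pm s_k}\widehat\varphi\to|\xi|^{\pm s}\widehat\varphi\quad\text{in }L^2(\R^N).
\]
Pair these functions with $f_k$. The minus sign shows that $u_k\to u$ as tempered distributions. In particular $u$ is real, so $u\in D^s(\R^N)$. The plus sign gives the first limit in \eqref{test}.

Let $t<r<s$ and consider $k$ so large that $s_k\ge r$. By \eqref{high}, $u_k-\psi*u_k$ is bounded in $H^r$, so $\eta(u_k-\psi*u_k)$ is precompact in $H^t$ by Theorem~\ref{thm:facts}\,b). The sequence $\eta(\psi*u_k)$ is also precompact in $H^t$, by \eqref{low} and the Arzel\`a--Ascoli theorem. The only possible limit point of $\eta u_k$ is $\eta u$, and \eqref{local} follows.

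By \eqref{local} with $t=0$, a further subsequence converges a.e. H\"older's inequality gives $\int_E|u_k|^{p_k-1}\le|E|^{1/p_k}$ for measurable sets $E$, so the second limit in \eqref{test} follows from Vitali's theorem.
\end{proof}

The next lemma is the refined Sobolev inequality of \cite{GMO}. Its proof is the frequency splitting of Chemin and Xu \cite{CX} (see also \cite[Theorem 1.43]{BCD} and \cite[Proposition 2]{Frank}), with the truncation used by Rumin \cite{Rumin}.

\begin{lem}\label{lem:refined}
For $u\in D^s(\R^N)\setminus\{0\}$,
\[
|u|_p^p\le\frac{p(p-1)}2\,M^{p-2}\|u\|_s^2,\qquad\text{where }M:=\sup_{\lambda>0}\lambda^{N/p}|\psi_\lambda*u|_\infty .
\]
\end{lem}

\begin{proof}
We have $M>0$ because $u\neq0$, and $M<\infty$ by H\"older's inequality. Given $\tau>0$, choose $\lambda$ with $M\lambda^{-N/p}=\tau$. Then $|\psi_\lambda*u|\le\tau$, so $(|u|-\tau)_+\le|u-\psi_\lambda*u|$. By Plancherel's theorem and \eqref{high},
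\[
\int(|u|-\tau)_+^2\dd x\le\int_{\{M|\xi|^{N/p}>\tau\}}|\widehat u|^2\dd\xi .
\]
Multiply by $\tau^{p-3}$ and integrate over $\tau\in(0,\infty)$. Tonelli's theorem gives
\[
\frac{2}{p(p-1)(p-2)}\int|u|^p\dd x\le\frac{M^{p-2}}{p-2}\int|\xi|^{N(p-2)/p}|\widehat u|^2\dd\xi ,
\]
and $N(p-2)/p=2s$.
\end{proof}

\section{A nonvanishing result}\label{sec:nonv}

The assumptions $(A_1)$ and $\Omega^G=\emptyset$ are used only in this section.

\begin{prop}\label{prop:nonv}
Let $(u_k)$ be normalized, with $u_k\in D_0^{s_k}(\Omega)^\phi$. After passing to a subsequence, and after rescaling if $\Omega=\R^N$, the conclusions of Lemma~\ref{lem:limit} hold with $u\ne0$.
\end{prop}

\begin{proof}
\emph{Step 1: For either kind of $\Omega$, a rescaled subsequence has a nonzero limit.} By Lemma~\ref{lem:refined} applied with the orders $s_k$, there are $\lambda_k>0$, $y_k\in\R^N$, and a constant $c>0$ independent of $k$ such that
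\[
\lambda_k^{N/p_k}\,|(\psi_{\lambda_k}*u_k)(y_k)|\ge2c .
\]
Since $F$ is a linear subspace, we can write $y_k=\lambda_kx_k+z_k$ with $x_k\in F^\perp$ and $z_k\in F$. Set
\[
v_k:=\lambda_k^{N/p_k}u_k(\lambda_k\,\cdot+z_k),\qquad h_k:=\psi*v_k .
\]
As $N/p_k=\frac N2-s_k$, the function $v_k$ is a rescaling of $u_k$. So $(v_k)$ is normalized and $\phi$-equivariant, and $|h_k(x_k)|\ge2c$. The function $|h_k|$ is $G$-invariant because $\psi$ is radial, and $\nabla h_k$ is uniformly bounded by \eqref{low}. Hence there is $\rho>0$ such that
\begin{equation}\label{balls}
|h_k|\ge c\quad\text{on the ball }B_\rho(gx_k)\quad\text{for all }g\in G\text{ and all }k.
\end{equation}
By \eqref{low}, the set $\{|h_k|\ge c\}$ has measure at most $(|\psi|_1/c)^{p_k}$. There is thus an integer $m$, independent of $k$, such that no $m$ of the balls $B_\rho(gx_k)$, $g\in G$, are pairwise disjoint.

It follows that $(x_k)$ is bounded. Otherwise, along a subsequence, $|x_k|\to\infty$ and $x_k/|x_k|$ tends to a unit vector $e\in F^\perp$. Since $e\notin F$, its orbit is infinite by $(A_1)$. Choose $g_1,\dots,g_m\in G$ such that the points $g_ie$ are distinct. Then $|g_ix_k-g_jx_k|\to\infty$ for $i\ne j$, which contradicts the choice of $m$.

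Pass to a subsequence such that $x_k\to x$ and $(v_k)$ has a limit $v$ as in Lemma~\ref{lem:limit}. By \eqref{balls}, $|(\psi*v)(x)|=\lim_k|h_k(x)|\ge c$, so $v\ne0$. This settles the case $\Omega=\R^N$.

\medskip

\emph{Step 2: If $\Omega$ is bounded, no rescaling is needed.} First, $d:=\operatorname{dist}(\overline\Omega,F)>0$. Indeed, $\Omega\cap F=\emptyset$ by assumption. If there were $z\in\partial\Omega\cap F$, then $G$ would fix the inner unit normal $\nu$ at $z$, and $z+\eps\nu$ would belong to $\Omega\cap F$ for small $\eps>0$.

Since $z_k\in F$, the function $v_k$ vanishes in $B_{d/\lambda_k}(0)$. As $v_k\to v$ a.e.\ and $v\neq0$, this forces $\inf_k\lambda_k>0$. By Fatou's lemma,
\[
\liminf_{k\to\infty}|u_k|_2=\liminf_{k\to\infty}\lambda_k^{s_k}|v_k|_2>0 .
\]
Now apply Lemma~\ref{lem:limit} to $(u_k)$ itself. Taking $\eta=1$ on $\overline\Omega$ in \eqref{local}, we get $u_k\to\eta u$ in $L^2(\R^N)$. Therefore $u\ne0$.
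\end{proof}

\section{Existence and convergence of solutions}\label{sec:main}

We can now prove the compactness theorem from which the main results follow.

\begin{theo}\label{thm:comp}
Let $u_k\in D_0^{s_k}(\Omega)^\phi$ satisfy
\[
|u_k|_{p_k}=1,\qquad\|u_k\|_{s_k}^2-S(s_k)\to0 .
\]
After passing to a subsequence, and after rescaling if $\Omega=\R^N$, we have $S(s_k)\to S(s)$, and \eqref{local} holds for some $u$ such that $S(s)^{\frac1{p-2}}u$ is a $\phi$-equivariant least-energy solution of \eqref{P}.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:sym}\,c), we may assume that $S(s_k)\to L\le S(s)$. Then $\|u_k\|_{s_k}^2\to L$, so $(u_k)$ is normalized. Let $u\ne0$ be the limit given by Proposition~\ref{prop:nonv}; a rescaling in $\R^N$ does not affect the hypotheses. By \eqref{weak}, $L\ge\|u\|_s^2>0$.

By a.e.\ convergence and Fatou's lemma, $u$ is $\phi$-equivariant, vanishes outside $\Omega$, and satisfies $|u|_p\le1$. If $\Omega$ is bounded, then $u\in L^2(\R^N)$, hence $u\in H^s(\R^N)$ and Theorem~\ref{thm:facts}\,c) applies. So $u\in D_0^s(\Omega)^\phi$ in both cases.

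Let $\varphi\in C_c^\infty(\Omega)^\phi$ and $\eps\in\R$. The convexity of $a\mapsto|a|^{p_k}$ and the definition of $S(s_k)$ give
\[
S(s_k)^{\frac{p_k}2}\Big(1+\eps p_k\int|u_k|^{p_k-2}u_k\varphi\Big)\le S(s_k)^{\frac{p_k}2}\,|u_k+\eps\varphi|_{p_k}^{p_k}\le\|u_k+\eps\varphi\|_{s_k}^{p_k}.
\]
Expand $\|u_k+\eps\varphi\|_{s_k}^2$ and let $k\to\infty$. By \eqref{test} and $\|\varphi\|_{s_k}\to\|\varphi\|_s$,
\[
L^{\frac p2}\Big(1+\eps p\int|u|^{p-2}u\varphi\Big)\le\Big(L+2\eps\,\cE_s(u,\varphi)+\eps^2\|\varphi\|_s^2\Big)^{\frac p2}\qquad\text{for all }\eps\in\R.
\]
The two sides are equal at $\eps=0$, so their derivatives there are equal too. Since $L>0$, this is precisely \eqref{EL}. By Lemma~\ref{lem:sym}\,b), \eqref{EL} holds for all $\varphi\in D_0^s(\Omega)$. The choice $\varphi=u$ gives
\[
S(s)|u|_p^2\le\|u\|_s^2=L|u|_p^p\le S(s)|u|_p^p\le S(s)|u|_p^2 .
\]
All these terms are therefore equal. As $u\ne0$ and $p>2$, we conclude that
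\begin{equation}\label{equal}
|u|_p=1,\qquad\|u\|_s^2=L=S(s).
\end{equation}
By \eqref{EL}, the function $w:=S(s)^{\frac1{p-2}}u$ solves \eqref{P}. It has least energy because $Q_s(w)=S(s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bdd} and~\ref{thm:entire}]
\emph{Existence.} Apply Theorem~\ref{thm:comp} with $s_k=s$ to a minimizing sequence for $S(s)$ with $|u_k|_p=1$. This gives a $\phi$-equivariant least-energy solution $w$. If $\phi(g)=-1$ for some $g\in G$, then $w\circ g=-w$, so $w$ changes sign.

\emph{Convergence.} By \eqref{nehari}, $|w_k|_{p_k}^{p_k-2}=Q_{s_k}(w_k)=S(s_k)$. Hence Theorem~\ref{thm:comp} applies to $u_k:=S(s_k)^{-\frac1{p_k-2}}w_k$. Along the subsequence it provides, $S(s_k)^{\frac1{p_k-2}}\to S(s)^{\frac1{p-2}}$. So there is a $\phi$-equivariant least-energy solution $w$ of \eqref{P} such that
\[
\|\eta\widetilde w_k-\eta w\|_t\le\|\eta\widetilde w_k-\eta w\|_{H^t}\to0\qquad\text{for all }\eta\in C_c^\infty(\R^N),\ t\in[0,s).
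\]
Here $\widetilde w_k$ is a rescaling of $w_k$ if $\Omega=\R^N$, and $\widetilde w_k=w_k$ if $\Omega$ is bounded.

If $\Omega$ is bounded, then $w_k,w\in D_0^t(\Omega)$ as soon as $s_k\ge t$, by Theorem~\ref{thm:facts}\,c). Taking $\eta=1$ on $\overline\Omega$ completes the proof of Theorem~\ref{thm:bdd}. If $\Omega=\R^N$ and $1\le q<\ds$, choose $t\in(0,s)$ with $2^\star_t\ge q$. The Sobolev inequality of order $t$ gives $\widetilde w_k\to w$ in $L^q_{loc}(\R^N)$, which completes the proof of Theorem~\ref{thm:entire}.
\end{proof}

\begin{rem}
The proof also gives a global form of convergence, with no cut-off function and no loss of derivatives. By \eqref{equal}, the norms converge in \eqref{weak}, so that convergence is strong. Thus, in both settings and along the same subsequence,
\[
(-\Delta)^{s_k/2}\widetilde w_k\to(-\Delta)^{s/2}w\quad\text{in }L^2(\R^N).
\]
\end{rem}

\begin{rem}
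If $F=\{0\}$, the rescalings \eqref{resc} are dilations. Otherwise the translations cannot be omitted from Theorem~\ref{thm:entire}. Indeed, let $w$ be a $\phi$-equivariant least-energy solution and let $w_k:=w(\cdot+z_k)$ with $z_k\in F$, $|z_k|\to\infty$. Then any sequence of dilations of the $w_k$ tends weakly to zero in $L^p(\R^N)$. In this case a normalization of the mass in the unit ball, such as the one in \cite[Theorem 6.3]{HS}, has to be accompanied by a choice of centre.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABR} E. Abreu, E. Barbosa, and J. Cruz Ramirez. Infinitely many sign-changing solutions of a critical fractional equation. arXiv:1909.05650, 2019.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BSW} T. Bartsch, M. Schneider, and T. Weth. Multiple solutions of a critical polyharmonic equation. \emph{J. Reine Angew. Math.}, 571:131--143, 2004.

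\bibitem{BCM} J. Bracho, M. Clapp, and W. Marzantowicz. Symmetry breaking solutions of nonlinear elliptic systems. \emph{Topol. Methods Nonlinear Anal.}, 26:189--201, 2005.

\bibitem{BL} H. Brezis and E. H. Lieb. Minimum action solutions of some vector field equations. \emph{Comm. Math. Phys.}, 96:97--113, 1984.

\bibitem{CX} J.-Y. Chemin and C.-J. Xu. Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 30:719--751, 1997.

\bibitem{Clapp} M. Clapp. Entire nodal solutions to the pure critical exponent problem arising from concentration. \emph{J. Differential Equations}, 261:3042--3060, 2016.

\bibitem{CLR} M. Clapp and L. Lopez Rios. Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian. \emph{J. Differential Equations}, 265:891--905, 2018.

\bibitem{CS} M. Clapp and A. Salda\~na. Entire nodal solutions to the critical Lane--Emden system. \emph{Comm. Partial Differential Equations}, 45:285--302, 2020.

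\bibitem{DN} C. Dietze and P. T. Nam. Minimizing sequences of Sobolev inequalities revisited. arXiv:2412.08616, 2024.

\bibitem{Ding} W. Ding. On a conformally invariant elliptic equation on $\R^n$. \emph{Comm. Math. Phys.}, 107:331--335, 1986.

\bibitem{Frank} R. L. Frank. The sharp Sobolev inequality and its stability: An introduction. arXiv:2304.03115, 2023.

\bibitem{Gerard} P. G\'erard. Description du d\'efaut de compacit\'e de l'injection de Sobolev. \emph{ESAIM Control Optim. Calc. Var.}, 3:213--233, 1998.

\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru. In\'egalit\'es de Sobolev pr\'ecis\'ees. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997}, Exp. IV. \'Ecole Polytechnique, Palaiseau, 1997.

\bibitem{HS} V. Hern\'andez-Santamar\'ia and A. Salda\~na. Existence and convergence of solutions to fractional pure critical exponent problems. arXiv:2102.08546, 2021.

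\bibitem{Lieb} E. H. Lieb. Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann. of Math. (2)}, 118:349--374, 1983.

\bibitem{McLean} W. McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{PP} G. Palatucci and A. Pisante. Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces. \emph{Calc. Var. Partial Differential Equations}, 50:799--829, 2014.

\bibitem{Rumin} M. Rumin. Balanced distribution-energy inequalities and related entropy bounds. \emph{Duke Math. J.}, 160:567--597, 2011.

\bibitem{TXZZ} X. Tang, G. Xu, C. Zhang, and J. Zhang. Entire sign-changing solutions to the fractional critical Schr\"odinger equation. arXiv:2008.02119, 2020.

\bibitem{Willem} M. Willem. \emph{Minimax Theorems}. Birkh\"auser, 1996.

\end{thebibliography}

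\end{document}
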